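\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\tD}{\widetilde{\mathbf D}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dD}{\mathrm d}
\newcommand{\eD}{\mathrm e}
\newcommand{\iD}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\uU}{\underline U}
\newcommand{\uad}{u^{\mathrm{ad}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Spectral validity of the Whitham equations on lattices]{A short proof of the spectral validity of the Whitham equations for periodic waves on lattices}
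\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabil and Rodrigues showed that the Whitham equations of a lattice dynamical system determine the critical Floquet multipliers of its periodic traveling waves of integer period. They treated reaction-diffusion systems, systems of balance laws and Hamiltonian systems in turn. We give one short argument, valid for any finite-range system with any number of local conservation laws. Averaging the linearized conservation laws over the critical modes gives an exact matrix identity, and the Whitham matrix is read from its leading order. No dual bases and no expansion of the evolution operator are needed. We also correct the remainder in the original statements. It is quadratic at semisimple characteristic speeds, and two examples show that it need not be quadratic at the others.
\end{abstract}

\maketitle
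\tableofcontents

\section{Introduction}

Periodic traveling waves usually come in families, and a long-wave disturbance of one of them is expected to act as a slow variation of the parameters of the family. Whitham's theory \cite{Whitham} predicts that this variation obeys a first-order system, obtained by averaging conservation laws over a period. We are concerned with this prediction for lattice dynamical systems
\[
\frac{\dD}{\dD t}U(t)=\cF(U(t)),\qquad U(t)\in(\R^d)^\Z,
\]
near waves $U_j(t)=u(kj+\omega t)$ with a one-periodic profile $u$ and a frequency $\omega\neq0$. For modulation theory on lattices, see for instance \cite{HLM,DHM}.

A basic test of the prediction is whether the characteristic speeds of the averaged system describe the critical spectrum of the linearization about the wave. For partial differential equations this has been established with Evans functions \cite{OZ,Serre} and by spectral perturbation \cite{DSSS,NR,JNRZ,BNR}. The second method has since been applied to many other models, for example in \cite{JP,CMP,JO}. For lattices the result is due to Kabil and Rodrigues \cite[Theorems~4.1--4.3]{KR}, whose proof is the only one we know. They expand the evolution over one time period to second order in the Bloch exponent. In the presence of conservation laws, they then continue dual bases of right and left critical eigenspaces and compute the reduced matrix block by block. Secular terms have to be cancelled against derivatives of the left basis, and the energy of a Hamiltonian system calls for a further computation.

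The purpose of this paper is to remove these computations. Two observations replace them. The first is a chain rule (Lemma~\ref{l:chain}): for every local expression, a Bloch factor placed on the translation mode has, to first order, the effect of a change of wavenumber. The second (Lemma~\ref{l:exact}) is that the linearized conservation laws can be averaged \emph{exactly} on any finite-dimensional invariant subspace. The resulting identity already carries a factor of the Bloch exponent, so its leading order supplies the entries that otherwise require a second-order expansion. Neither observation depends on the form of the equations, and the three classes of \cite{KR} are handled together.

Several ingredients are borrowed. The reduction by a spectral projector, the role of $\p_ku$ as corrector of the translation mode, and the rescaling that turns a phase into a wavenumber come from \cite{DSSS,NR,JNRZ,BNR,KR}. Integrating a conservative eigenvalue problem over a period is a step of the Evans function calculations in \cite{OZ,Serre}. Studying lattice waves through an advance-delay operator on profiles is classical \cite{CMS,BHR,HHV}, and this operator appears as an auxiliary tool in \cite{KR}. The only results we quote without proof are textbook facts of perturbation theory \cite{Kato}.

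We recover the three theorems of \cite{KR} under their original hypotheses, including the diffusion coefficient in the reaction-diffusion case and the expansion of critical eigenvectors. Apart from a normalization of the Bloch exponent, there is one difference. Theorems~4.2 and~4.3 of \cite{KR} state a remainder $\cO(|\xi|^2)$ without restriction. We obtain $\cO(|\xi|^{1+1/s})$, where $s$ is the size of the largest Jordan block of the characteristic speed under consideration. The two agree when $s=1$, and we show that the unrestricted quadratic bound is false in both classes of systems.

Section~\ref{s:averaged} introduces the averaged equations and Section~\ref{s:framework} the linear framework. The main results, Theorems~\ref{t:main} and~\ref{t:RD}, are stated and proved in Section~\ref{s:validation}, which ends with the counterexamples. The last section comments on waves of arbitrary period.

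\medskip
\noindent\textbf{Notation.} The shift on sequences is $(\bT U)_j=U_{j+1}$. For a one-periodic function $v$ of $\zeta$ we write $v'=\p_\zeta v$, $\bT_kv=v(\cdot+k)$ and $\av v=\int_0^1v$. A finite family of functions is written as a row $\Phi$. Operators act on each member of the row, and constant matrices multiply it on the right. Numbering in \cite{KR} refers to the arXiv version.

\section{Averaged equations}\label{s:averaged}

\subsection{Systems with local conservation laws}

Call a map $G$ on sequences \emph{local} if $G(U)_j=g(U_{j-r},\dots,U_{j+r})$ for some integer $r$ and some smooth vector-valued function $g$. Given a profile $u$ and a wavenumber $k$, we then set
\[
G[u](\zeta)=g\big(u(\zeta-rk),\dots,u(\zeta+rk)\big).
\]
We consider a system $\dot U=\cF(U)$, with $\cF$ local, that has $m\geq0$ local conservation laws. This means that there are local maps $\rho$ and $q$, with values in $(\R^m)^\Z$, such that
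\begin{equation}\label{e:law}
\dD\rho(U)\,\cF(U)=(\bT-\Id)\,q(U)\qquad\text{for every sequence }U.
\end{equation}
Along solutions, the left-hand side is $\frac{\dD}{\dD t}\rho(U)$.

The wave $U_j(t)=u(kj+\omega t)$ is a solution when
\begin{equation}\label{e:profile}
\omega\,u'=\cF[u].
\end{equation}
We assume that the wave under study belongs to a family of the following kind.
\begin{itemize}
\item[(A1)] For $(k,M)$ in an open subset of $\R\times\R^m$ there are nonconstant one-periodic solutions $u=u^{k,M}$ of \eqref{e:profile}, with $\omega=\omega(k,M)\neq0$, that depend smoothly on $(k,M)$ and satisfy $\av{\rho[u]}=M$.
\end{itemize}
Let $Q(k,M)=\av{q[u^{k,M}]}$ be the mean flux. The Whitham system consists of the conservation of waves and the average of \eqref{e:law}. In slow variables $(X,T)=(\epsilon j,\epsilon t)$ it reads
\begin{equation}\label{e:Whitham}
\p_Tk=\p_X\,\omega(k,M),\qquad \p_TM=\p_X\,Q(k,M).
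\end{equation}
Its matrix is
\[
W=\begin{pmatrix}\dD\omega\\ \dD Q\end{pmatrix}
=\begin{pmatrix}\p_k\omega&\p_M\omega\\ \p_kQ&\p_MQ\end{pmatrix}.
\]
With the sign convention of \cite{KR}, the \emph{characteristic speeds} are the eigenvalues $a_1,\dots,a_{m+1}$ of $W$. We now check that this setting contains the three classes of \cite{KR} and yields the same averaged equations.

\subsection{Reaction-diffusion case}

For
\begin{equation}\label{e:RD}
\dot U=\mu\,(\bT-2\,\Id+\bT^{-1})U+f(U)
\end{equation}
we take $m=0$, so that $W=\p_k\omega$. Here \cite{KR} also derives the second-order equation $\p_Tk=\p_X\omega(k)+\epsilon\,\p_X(\gamma\,\p_Xk)$, whose coefficient, denoted there by $d(k)$, is
\begin{equation}\label{e:gamma}
\gamma=\mu\,\big\langle\uad\cdot\big((\bT_k-\bT_{-k})\,\p_ku+\tfrac12(\bT_k+\bT_{-k})\,u'\big)\big\rangle .
\end{equation}
The function $\uad$ annihilates the range of the linearization of \eqref{e:profile} and satisfies $\av{\uad\cdot u'}=1$. The profiles are translated, by an amount depending on $k$, so that
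\begin{equation}\label{e:normal}
\av{\uad\cdot\p_ku}=0 .
\end{equation}

\subsection{General mixed case}

Let $\eta>0$, $\tD=\eta(\bT-\Id)$ and $\bD_-=\eta(\Id-\bT^{-1})$. The unknown $U=(U^r,U^w)$ takes values in $\R^{d_1}\times\R^{d_2}$ and solves
\begin{equation}\label{e:mixed}
\dot U^r+\tD f_r(U)=0,\qquad
\dot U^w+\bD_-f_w(U)=\bD_-\big(B(U)\,\tD U^w\big)+g(U).
\end{equation}
We take $m=d_1$, $\rho(U)=U^r$ and $q(U)=-\eta f_r(U)$. The second equation of \eqref{e:Whitham} becomes $\p_TM+\p_X\big(\eta\av{f_r(u)}\big)=0$, as in \cite[\S2.2]{KR}.

\subsection{Hamiltonian case}

Let $\bB$ be a symmetric $d\times d$ matrix, $\bD=\frac\eta2(\bT-\bT^{-1})$ and $\tD^*=\eta(\bT^{-1}-\Id)$. Given a smooth function $\cH$ on $\R^d\times\R^d$, consider
\begin{equation}\label{e:Ham}
\dot U=\bD\bB h,\qquad h=\nabla_1\cH+\tD^*\nabla_2\cH,
\end{equation}
where $\cH$ and its partial gradients are evaluated at $(U,\tD U)$. We have $\bD=\frac12\tD(\Id+\bT^{-1})$ and
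\[
\frac{\dD}{\dD t}\cH=h\cdot\dot U+\tD\big((\bT^{-1}\nabla_2\cH)\cdot\dot U\big),
\qquad h\cdot\bD\bB h=\tfrac12\,\tD\big((\bT^{-1}h)\cdot\bB h\big).
\]
Hence \eqref{e:law} holds with $m=d+1$, $\rho=(U,\cH)$ and
\[
q=\eta\,\Big(\tfrac12(\Id+\bT^{-1})\bB h,\ \ \tfrac12(\bT^{-1}h)\cdot\bB h+(\bT^{-1}\nabla_2\cH)\cdot\bD\bB h\Big).
\]
The parameter $M$ collects the means of $u$ and of the energy, and the two components of $Q$ are the fluxes $\bB F$ and $S$ of \cite[\S2.3]{KR}.

\section{Analytic framework}\label{s:framework}

We now fix one wave $\uU_j(t)=u(kj+\omega t)$ of the family. All quantities, including derivatives with respect to $(k,M)$, are evaluated at its parameters.

\subsection{Linear evolution}

The linearized equation
\begin{equation}\label{e:lin}
\dot V=\dD\cF(\uU(t))\,V
\end{equation}
has period $1/\omega$ in time. Suppose that $k=1/N$ for a positive integer $N$. For $\xi\in\R$, the substitution $V_j=\eD^{\iD j\xi}Y_j$, with $Y$ an $N$-periodic sequence, turns \eqref{e:lin} into a linear differential equation on $(\C^d)^{\Z/N\Z}$. Let
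\[
S_\xi:\ Y(0)\longmapsto Y(1/\omega)
\]
be its monodromy matrix. It is continuous in $\xi$, and it is the Bloch symbol denoted by $S_\xi(1/\omega,0)$ in \cite{KR}. Our second assumption is the following.
\begin{itemize}
\item[(A2)] We have $k=1/N$, and the eigenvalue $1$ of $S_0$ has algebraic multiplicity $m+1$.
\end{itemize}
Both (A1) and (A2) are contained in condition (A) of \cite{KR}. Indeed, as specified at the end of \cite[\S3.3]{KR}, that condition means that the derivatives of the wave with respect to its phase and to $M$ form a basis of the generalized kernel of $S_0-\Id$.

\subsection{Algebraic identities}

Let $G$ be a local map. Write $g_l(\zeta)$ for the differential of $g$ with respect to its argument of index $l$, taken at $(u(\zeta-rk),\dots,u(\zeta+rk))$. For $z\in\C$, define an operator on one-periodic functions by
\[
G_zv=\sum_{|l|\leq r}\eD^{lz}\,g_l\,\bT_{lk}v .
\]
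Thus $\dD G(\uU(t))$ maps the sequence $\eD^{jz}v(kj+\omega t)$ to the sequence $\eD^{jz}(G_zv)(kj+\omega t)$. We use this notation for $G=\cF$, $\rho$ and $q$, and we set
\[
L_z=-\omega\,\p_\zeta+\cF_z
\]
on $L^2=L^2(\R/\Z;\C^d)$, with domain $H^1$.

Suppose that a row $\Phi$ of functions in $H^1$ and a square matrix $R$ satisfy $L_z\Phi=\Phi R$. Then $\Phi$ is of class $C^1$, since $\omega\neq0$, and the columns of
\begin{equation}\label{e:mode}
V_j(t)=\eD^{jz}\,\Phi(kj+\omega t)\,\eD^{tR}
\end{equation}
solve \eqref{e:lin}. When $k=1/N$ and $z=\iD\xi$, taking $t=1/\omega$ gives
\begin{equation}\label{e:sample}
S_\xi\,(\cE\Phi)=(\cE\Phi)\,\eD^{R/\omega},\qquad\text{where}\quad \cE v=\big(v(j/N)\big)_{j\in\Z/N\Z}.
\end{equation}

\begin{lemma}[Exact averaging]\label{l:exact}
If $L_z\Phi=\Phi R$, then
\[
\av{\rho_z\Phi}\,R=(\eD^z-1)\,\av{q_z\Phi}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{e:law} with respect to $U$ shows that solutions of \eqref{e:lin} satisfy $\frac{\dD}{\dD t}\big(\dD\rho(\uU)V\big)=(\bT-\Id)\,\dD q(\uU)V$. For \eqref{e:mode} this reads
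\[
\omega\,(\rho_z\Phi)'+(\rho_z\Phi)\,R=(\eD^z\,\bT_k-\Id)\,q_z\Phi .
\]
Integrate over one period.
\end{proof}

For $z\neq0$, introduce the row of derivations $\nabla_z=(z^{-1}\p_\zeta+\p_k,\ \p_{M_1},\dots,\p_{M_m})$ and the row of $m+1$ functions
\[
\Psi_z=\nabla_zu=\big(z^{-1}u'+\p_ku,\ \p_Mu\big).
\]
From now on $\cO(z^n)$ stands for $z^n$ times a function holomorphic near $z=0$.

\begin{lemma}[Chain rule]\label{l:chain}
Assume \textup{(A1)}. For every local map $G$,
\[
G_z\Psi_z=\nabla_z\big(G[u]\big)+\cO(z)\qquad\text{in }L^2.
\]
In particular,
\begin{equation}\label{e:three}
\begin{gathered}
L_z\Psi_z=u'\,\dD\omega+\cO(z),\\
\av{\rho_z\Psi_z}=\begin{pmatrix}0&\Id_m\end{pmatrix}+\cO(z),\qquad
\av{q_z\Psi_z}=\dD Q+\cO(z).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $\bT_{lk}u$ depends on $k$ through both the profile and the shift. Hence
\[
\nabla_z(\bT_{lk}u)=\bT_{lk}\big(\Psi_z+(l\,u',0,\dots,0)\big)=\eD^{lz}\,\bT_{lk}\Psi_z+\cO(z).
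\]
Multiplying by $g_l$ and summing over $l$ proves the first claim. For $G=\cF$, equation \eqref{e:profile} gives $\nabla_z(\cF[u])=\omega\Psi_z'+u'\,\dD\omega$, which yields the first line of \eqref{e:three}. For $G=\rho$ and $G=q$, take the mean, which removes the term $z^{-1}\p_\zeta G[u]$.
\end{proof}

\subsection{Spectral projector}

The operator $L_0$ is a bounded perturbation of the skew-adjoint operator $-\omega\p_\zeta$, whose resolvent is compact. So $L_0$ has compact resolvent, and its spectrum consists of isolated eigenvalues of finite multiplicity.

\begin{lemma}\label{l:kernel}
Assume \textup{(A1)} and \textup{(A2)}. Then $(u',\p_Mu)$ is a basis of the generalized kernel of $L_0$, and $\cE$ is injective on this space.
\end{lemma}

\begin{proof}
Let $\Phi$ be any basis of the generalized kernel, so that $L_0\Phi=\Phi R$ with $R$ nilpotent. Suppose that $\cE\Phi c=0$ for some vector $c$. The $N$-periodic solution $\Phi(kj+\omega t)\eD^{tR}c$ of \eqref{e:lin} vanishes at $t=0$, hence for all $t$. Taking $j=0$ and fixing $\zeta$, we see that the polynomial $t\mapsto\Phi(\zeta)\eD^{tR}c$ vanishes on $(\zeta+\Z)/\omega$. It therefore vanishes at $t=0$, and $\Phi c=0$. Thus $\cE$ is injective on the generalized kernel, whose dimension is then at most $m+1$ by \eqref{e:sample} and (A2).

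By \eqref{e:three} we have $L_0u'=0$ and $L_0\p_Mu=u'\,\p_M\omega$, so the $m+1$ functions $(u',\p_Mu)$ lie in this space. They are independent because $u'\neq0$ and, by \eqref{e:three} again, $\av{\rho_0u'}=0$ and $\av{\rho_0\p_Mu}=\Id_m$.
\end{proof}

Let $\Gamma$ be a circle centered at $0$ that leaves the rest of the spectrum of $L_0$ outside. The operator $L_z-L_0$ is bounded and is $\cO(z)$. By a Neumann series, the operators
\[
\Pi_z=\frac1{2\pi\iD}\oint_\Gamma(\nu-L_z)^{-1}\,\dD\nu,\qquad
K_z=\frac1{2\pi\iD}\oint_\Gamma(L_z-\nu)^{-1}\,\frac{\dD\nu}{\nu}
\]
are therefore holomorphic near $z=0$ as bounded maps from $L^2$ to $H^1$. As usual \cite[III.6.4, VII.1.3]{Kato}, $\Pi_z$ is a projector of constant rank that commutes with $L_z$, and the range of $\Pi_0$ is the generalized kernel of $L_0$. Moreover $(L_z-\nu)^{-1}L_z=\Id+\nu(L_z-\nu)^{-1}$ on $H^1$ and $(L_0-\nu)^{-1}u'=-u'/\nu$, so that
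\begin{equation}\label{e:K}
K_zL_z=\Id-\Pi_z,\qquad K_0u'=0 .
\end{equation}

\section{Spectral validation}\label{s:validation}

\subsection{General case}

The following theorem applies to \eqref{e:RD}, \eqref{e:mixed} and \eqref{e:Ham}, with $m+1$ equal to $1$, $d_1+1$ and $d+2$ respectively.

\begin{theorem}\label{t:main}
Assume \textup{(A1)} and \textup{(A2)}. There exist $\epsilon_0>0$, $\xi_0\in(0,\pi/N)$ and a square matrix $W_z$ of size $m+1$, holomorphic near $z=0$, such that
\[
W_0=W
\]
and, for $|\xi|\leq\xi_0$, the eigenvalues of $S_\xi$ in the disk $B(1,\epsilon_0)$ are those of $\exp(\iD\xi W_{\iD\xi}/\omega)$, with the same multiplicities. They form continuous curves $\lambda_1,\dots,\lambda_{m+1}$ on $[-\xi_0,\xi_0]$, and
\begin{equation}\label{e:expansion}
\lambda_\alpha(\xi)=\eD^{\iD\xi a_\alpha/\omega}+\cO\big(|\xi|^{1+1/s_\alpha}\big)\qquad\text{as }\xi\to0,
\end{equation}
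where $s_\alpha$ is the size of the largest Jordan block of $W$ associated with $a_\alpha$. In particular, the remainder is $\cO(|\xi|^2)$ when $a_\alpha$ is semisimple.
\end{theorem}

The remainder is always $o(\xi)$. Hence a nonreal characteristic speed makes the wave exponentially unstable to side-band perturbations, and real characteristic speeds give its group velocities. The proof also provides the eigenvectors: for small $\xi\neq0$, the matrix $\exp(\iD\xi W_{\iD\xi}/\omega)$ represents $S_\xi$ on its critical subspace in a basis of the form $\cE\Psi_{\iD\xi}+\cO(|\xi|)$.

\begin{proof}
\emph{Step 1: the critical subspace and the first row.} Set $\Phi_z=\Pi_z\Psi_z$ for small $z\neq0$. By \eqref{e:K} and \eqref{e:three},
\begin{equation}\label{e:close}
\Psi_z-\Phi_z=K_zL_z\Psi_z=K_0u'\,\dD\omega+\cO(z)=\cO(z)\qquad\text{in }H^1 .
\end{equation}
Let $\Sigma_z=\operatorname{diag}(z,1,\dots,1)$. The row $\Xi_z=\Phi_z\Sigma_z$ is holomorphic at $0$, with $\Xi_0=(u',\p_Mu)$. By Lemma~\ref{l:kernel} it is a basis of the range of $\Pi_z$ for small $z$. The members of the row
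\[
L_z\Phi_z=\Pi_zL_z\Psi_z=u'\,\dD\omega+\cO(z)
\]
belong to this range. Hence $L_z\Phi_z=\Xi_zC_z$ for a matrix $C_z$ holomorphic at $0$, where the first row of $C_0$ is $\dD\omega$ and its other rows vanish. Define $W_z=z^{-1}\Sigma_zC_z$; that is, keep the first row of $C_z$ and divide the others by $z$. Then $W_z$ is holomorphic at $0$, the first row of $W_0$ is $\dD\omega$, and
\begin{equation}\label{e:reduced}
L_z\Phi_z=\Phi_z\,(zW_z).
\end{equation}

\emph{Step 2: the other rows.} Lemma~\ref{l:exact}, applied to \eqref{e:reduced}, gives
\[
\av{\rho_z\Phi_z}\,W_z=\frac{\eD^z-1}{z}\,\av{q_z\Phi_z}.
\]
Let $z\to0$. By \eqref{e:close} and \eqref{e:three}, the limit is $\begin{pmatrix}0&\Id_m\end{pmatrix}W_0=\dD Q$. Therefore $W_0=W$.

\emph{Step 3: the multipliers.} Choose $\epsilon_0$ so that $1$ is the only eigenvalue of $S_0$ in $\overline{B}(1,\epsilon_0)$. By (A2) and continuity, $S_\xi$ has exactly $m+1$ eigenvalues in $B(1,\epsilon_0)$ for small $\xi$, counted with multiplicity. By Lemma~\ref{l:kernel}, $\cE\Xi_z$ has rank $m+1$ at $z=0$, hence for small $z$. So $\cE\Phi_{\iD\xi}$ has rank $m+1$ for small $\xi\neq0$. By \eqref{e:sample} and \eqref{e:reduced}, its columns span an invariant subspace on which $S_\xi$ has the matrix $\exp(\iD\xi W_{\iD\xi}/\omega)$. The $m+1$ eigenvalues of this matrix tend to $1$ as $\xi\to0$, so they are all the eigenvalues of $S_\xi$ in the disk. At $\xi=0$ the same conclusion is (A2).

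The eigenvalues of a matrix that depends continuously on one real variable can be listed, with multiplicity, as continuous functions \cite[II.5.2]{Kato}. Let $b_\alpha(\xi)$ be those of $W_{\iD\xi}$, with $b_\alpha(0)=a_\alpha$, and set $\lambda_\alpha(\xi)=\eD^{\iD\xi b_\alpha(\xi)/\omega}$. If $\xi$ is small and $b=b_\alpha(\xi)\neq a_\alpha$, an associated eigenvector satisfies $x=(b-W)^{-1}(W_{\iD\xi}-W)x$. The Jordan form of $W$ then gives $1\leq C\,|b-a_\alpha|^{-s_\alpha}|\xi|$. Thus $b_\alpha(\xi)=a_\alpha+\cO(|\xi|^{1/s_\alpha})$, which proves \eqref{e:expansion}.
\end{proof}

\subsection{Reaction-diffusion case}

When $m=0$, estimate \eqref{e:close} also determines the next term of the expansion.

\begin{theorem}\label{t:RD}
For system \eqref{e:RD}, assume \textup{(A1)} and \textup{(A2)} with $m=0$. There exist $\epsilon_0>0$ and $\xi_0\in(0,\pi/N)$ such that, for $|\xi|\leq\xi_0$, the spectrum of $S_\xi$ in $B(1,\epsilon_0)$ consists of one simple eigenvalue $\lambda(\xi)$. It is analytic in $\xi$, and
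\[
\lambda(\xi)=\exp\Big(\frac{\iD\xi\,\p_k\omega+(\iD\xi)^2\,\gamma}{\omega}\Big)+\cO(|\xi|^3),
\]
where $\gamma$ is given by \eqref{e:gamma} under normalization \eqref{e:normal}.
\end{theorem}

In particular, the wave is side-band unstable if $\gamma<0$.

\begin{proof}
Theorem~\ref{t:main} gives the simple eigenvalue $\lambda(\xi)=\eD^{\nu(\iD\xi)/\omega}$, where $\nu(z)=zW_z=z\,\p_k\omega+\cO(z^2)$. It remains to find the coefficient of $z^2$ in $\nu$.

The projector $\Pi_0$ has rank one and its kernel is the range of $L_0$. So $\uad$ exists, is unique, and is characterized by $\Pi_0v=\av{\uad\cdot v}\,u'$. By \eqref{e:reduced} and \eqref{e:close}, we have $L_z\Xi_z=\nu(z)\,\Xi_z$ with $\Xi_z=u'+z\,\p_ku+\cO(z^2)$. Pairing with $\uad$ and using \eqref{e:normal}, we get
\[
\nu(z)\,\big(1+\cO(z^2)\big)=\av{\uad\cdot(L_z-L_0)\,\Xi_z}.
\]
The left-hand side is $\nu(z)+\cO(z^3)$. Since
\[
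L_z-L_0=\mu z\,(\bT_k-\bT_{-k})+\tfrac12\mu z^2\,(\bT_k+\bT_{-k})+\cO(z^3),
\]
the coefficient of $z^2$ on the right-hand side is \eqref{e:gamma}.
\end{proof}

\subsection{Comparison with the original statements}

Theorem~\ref{t:RD} corresponds to \cite[Theorem~4.1]{KR}. Theorem~\ref{t:main}, applied to \eqref{e:mixed} and \eqref{e:Ham}, corresponds to \cite[Theorems~4.2 and~4.3]{KR}. The statements differ in two respects.

First, the exponentials in \cite{KR} contain $k\xi$ where ours contain $\xi$. Those formulas are the ones for the Bloch factor $\eD^{\iD kj\xi}$, that is, for an exponent dual to the phase rather than to the lattice index. They follow from ours on replacing $\xi$ with $k\xi$.

Second, \cite[Theorems~4.2 and~4.3]{KR} state the remainder $\cO(|\xi|^2)$ without assuming semisimplicity. The proofs there identify the limit of the reduced matrix, which yields \eqref{e:expansion}. The quadratic bound can in fact fail. In each example below, a multiplier is such that $|\lambda(\xi)-1|$ has exact order $|\xi|^\theta$ with $1<\theta<2$. This rules out $\lambda(\xi)=\eD^{c\xi}+\cO(|\xi|^2)$ for every constant $c$.

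\begin{example}[Mixed case]
With $\eta=1$, $U^r=(r_1,r_2)$ and $U^w=(r_3,\psi)\in\R\times\C\simeq\R^3$, the system
\[
\begin{gathered}
\dot r_1=(\bT-\Id)r_2,\qquad \dot r_2=(\bT-\Id)r_3,\qquad \dot r_3=(\Id-\bT^{-1})r_1-r_3,\\
\dot\psi=(1+2\pi\iD-|\psi|^2)\,\psi
\end{gathered}
\]
has the form \eqref{e:mixed}. The profiles $u^{k,M}=(M_1,M_2,0,\eD^{2\pi\iD\zeta})$, with $\omega=1$, satisfy (A1). For $N=1$ the eigenvalues of $S_0$ are $1,1,\eD^{-1},1,\eD^{-2}$, so (A2) holds. The equations for $r$ have a nonzero solution proportional to $\eD^{jz+\nu t}$ exactly when
\[
\nu^2(\nu+1)=(\eD^z-1)^2(1-\eD^{-z}).
\]
Two roots satisfy $\nu^2\sim z^3$ as $z\to0$. Hence two eigenvalues $\eD^\nu$ of $S_\xi$ satisfy $|\lambda(\xi)-1|\sim|\xi|^{3/2}$.

Up to translation there are no other waves nearby, as the geometric wording of condition (A) in \cite{KR} requires. Indeed, $\psi$ must follow its limit cycle, so that $\omega=1$. For imaginary $z$ the right-hand side above has modulus at most $8$. This excludes $\nu\in2\pi\iD\Z\setminus\{0\}$, so $r$ is constant.
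\end{example}

\begin{example}[Hamiltonian case]
Take $\eta=1$, $U=(y,r_1,r_2,r_3)$, $\bB U=(y,r_3,r_2,r_1)$ and $\cH=\frac12y^2+r_2r_3+\frac12(\tD r_1)^2$. Then \eqref{e:Ham} reads
\[
\dot y=\bD y,\qquad \dot r_1=\bD r_2,\qquad \dot r_2=\bD r_3,\qquad \dot r_3=\bD\tD^*\tD r_1 .
\]
The dispersion relations for $y$ and for $r$ are respectively
\[
\nu=\sinh z\qquad\text{and}\qquad \nu^3=2(1-\cosh z)\sinh^3z .
\]
The profiles $y=M_0+A\cos2\pi\zeta$, $r_i=M_i$, with $A>0$ and $2\pi\omega=\sin2\pi k$, have mean energy $\frac12M_0^2+\frac14A^2+M_2M_3$. So they satisfy (A1) near $k=1/3$.

For $N=3$, the eigenvalues of $S_0$ are the numbers $\eD^{\nu/\omega}$ obtained from $z\in\{0,\pm2\pi\iD/3\}$. The value $z=0$ contributes the eigenvalue $1$ four times. At $z=\pm2\pi\iD/3$ the first relation gives $\nu/\omega=\pm2\pi\iD$. The second gives $|\nu/\omega|=2\pi\,3^{1/3}$, so that $\eD^{\nu/\omega}\neq1$. The multiplicity of $1$ is therefore $6=d+2$, and (A2) holds. Again there are no other waves nearby. Indeed, for imaginary $z$ both relations imply $|\nu|\leq4^{1/3}<\sqrt3=4\pi\omega$, which excludes harmonics of order two or more, and the preceding computation excludes a first harmonic in $r$.

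As $z\to0$, the second relation gives $\nu^3\sim-z^5$. Hence three eigenvalues of $S_\xi$ satisfy $|\lambda(\xi)-1|\sim|\xi|^{5/3}/\omega$. This example also confirms our normalization of $\xi$, since the averaged equation $\p_TM_0=\p_XM_0$ corresponds to the exact multiplier $\eD^{\iD\sin\xi/\omega}$.
\end{example}

\section{Conclusions and remarks}

The structure of the system entered the proof of Theorem~\ref{t:main} only through \eqref{e:law}. Other finite-range discretizations, and systems with further local conservation laws, are thus covered as soon as (A1) and (A2) hold.

Waves of arbitrary period are left as an open problem in \cite[\S5]{KR}. The instability criterion extends to them, because Steps~1 and~2 use (A2) only to know that the generalized kernel of $L_0$ has dimension $m+1$. Let $k$ be any real number, assume this property together with (A1), and suppose that $W$ has a nonreal eigenvalue. By \eqref{e:reduced}, some $L_{\iD\xi}$ has an eigenvalue $\nu$ with $\operatorname{Re}\nu>0$. Formula \eqref{e:mode} then gives a nonzero solution $V$ of \eqref{e:lin}, bounded in $j$, with $V(\tau)=\eD^{\tau\nu}V(0)$ for $\tau=1/|\omega|$. As $\delta\to0^+$, the sequences $\eD^{-\delta|j|}V_j(t)$ solve \eqref{e:lin} on $[0,\tau]$ up to an error $\cO(\delta^{1/2})$ in $\ell^2$, while their initial norms stay away from zero. By Duhamel's formula, $\eD^{\tau\nu}$ lies in the spectrum of the time-$\tau$ evolution on $\ell^2(\Z;\C^d)$, and the wave is linearly exponentially unstable. For irrational $k$ we do not claim that these modes account for all the spectrum near $1$.

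\begin{thebibliography}{DSSS09}

\bibitem[BHR03]{BHR}
S.~Benzoni-Gavage, P.~Huot and F.~Rousset.
Nonlinear stability of semidiscrete shock waves.
\emph{SIAM J. Math. Anal.} 35 (2003), 639--707.

\bibitem[BNR14]{BNR}
S.~Benzoni-Gavage, P.~Noble and L.~M. Rodrigues.
Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids.
\emph{J. Nonlinear Sci.} 24 (2014), 711--768.

\bibitem[CMS98]{CMS}
S.-N. Chow, J.~Mallet-Paret and W.~Shen.
Traveling waves in lattice dynamical systems.
\emph{J. Differential Equations} 149 (1998), 248--291.

\bibitem[CMP21]{CMP}
W.~A. Clarke, R.~Marangell and W.~R. Perkins.
Rigorous justification of the Whitham modulation equations for equations of Whitham-type.
arXiv:2112.00049.

\bibitem[DSSS09]{DSSS}
A.~Doelman, B.~Sandstede, A.~Scheel and G.~Schneider.
The dynamics of modulated wave trains.
\emph{Mem. Amer. Math. Soc.} 199 (2009), no.~934.

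\bibitem[DHM06]{DHM}
W.~Dreyer, M.~Herrmann and A.~Mielke.
Micro-macro transition in the atomic chain via Whitham's modulation equation.
\emph{Nonlinearity} 19 (2006), 471--500.

\bibitem[HLM94]{HLM}
M.~H. Hays, C.~D. Levermore and P.~D. Miller.
Macroscopic lattice dynamics.
\emph{Physica D} 79 (1994), 1--15.

\bibitem[HHV12]{HHV}
A.~Hoffman, H.~J. Hupkes and E.~S. Van Vleck.
Multi-dimensional stability of waves travelling through rectangular lattices in rational directions.
arXiv:1209.6416.

\bibitem[JNRZ14]{JNRZ}
M.~A. Johnson, P.~Noble, L.~M. Rodrigues and K.~Zumbrun.
Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations.
\emph{Invent. Math.} 197 (2014), 115--213.

\bibitem[JO24]{JO}
M.~A. Johnson and J.~Oregero.
Modulational stability of wave trains in the Camassa--Holm equation.
arXiv:2410.22219.

\bibitem[JP19]{JP}
M.~A. Johnson and W.~R. Perkins.
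Modulational instability of viscous fluid conduit periodic waves.
arXiv:1904.06348.

\bibitem[KR16]{KR}
B.~Kabil and L.~M. Rodrigues.
Spectral validation of the Whitham equations for periodic waves of lattice dynamical systems.
\emph{J. Differential Equations} 260 (2016), 2994--3028; arXiv:1504.04982.

\bibitem[Kat76]{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}, second edition.
Springer, 1976.

\bibitem[NR13]{NR}
P.~Noble and L.~M. Rodrigues.
Whitham's modulation equations and stability of periodic wave solutions of the Korteweg--de Vries--Kuramoto--Sivashinsky equation.
\emph{Indiana Univ. Math. J.} 62 (2013), 753--783.

\bibitem[OZ03]{OZ}
M.~Oh and K.~Zumbrun.
Stability of periodic solutions of conservation laws with viscosity: analysis of the Evans function.
\emph{Arch. Ration. Mech. Anal.} 166 (2003), 99--166.

\bibitem[Ser05]{Serre}
D.~Serre.
Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis.
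\emph{Comm. Partial Differential Equations} 30 (2005), 259--282.

\bibitem[Whi65]{Whitham}
G.~B. Whitham.
Non-linear dispersive waves.
\emph{Proc. Roy. Soc. London Ser. A} 283 (1965), 238--261.

\end{thebibliography}

\end{document}
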